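\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\divop}{div}
\DeclareMathOperator{\iRe}{Re}
\newcommand{\tth}{\tilde\theta}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[A short proof of nonlinear instability for supercritical SQG]{A short proof of nonlinear instability for the supercritical surface quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bulut and Dong showed that a linearly unstable steady state of the forced supercritical surface quasi-geostrophic equation is nonlinearly unstable in the critical Sobolev norm, and in $L^2$ when the dissipation is only logarithmically supercritical. We give one short proof of both theorems. It yields instability in $L^2$ for every order of dissipation and needs no assumption on the force. The tools are the $L^2$ energy estimate, Rellich's theorem, and Plancherel's theorem in time. No semigroup, well-posedness theory, or bound on higher Sobolev norms is used.
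\end{abstract}

\maketitle

\section{Introduction and main results}

The surface quasi-geostrophic (SQG) equation describes the temperature on the boundary of a rotating stratified fluid. When its dissipation has order less than one, the equation is supercritical, and the smoothing does not make up for the derivative lost in the nonlinearity. This is the main obstacle to deducing the instability of a steady state from that of its linearization.

For the Navier--Stokes equations, the passage from linear to nonlinear instability goes back to Yudovich \cite{Yu} and to Sattinger \cite{Sa}, who treated weak solutions in the energy norm; see also \cite{FPS}. Friedlander, Strauss, and Vishik \cite{FSV} proved an abstract theorem which applies to ideal fluids. For SQG with critical dissipation, Friedlander, Pavlovi\'c, and Vicol \cite{FPV} obtained instability in $L^2$ with the help of a global Lipschitz bound.

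The supercritical case was taken up by Bulut and Dong \cite{BD}. For dissipation of order $\gamma\in(0,1)$ they proved instability in $H^{2-\gamma}$. For logarithmically supercritical dissipation they proved instability in $L^2$, after first establishing global regularity. Both \cite{FPV} and \cite{BD} follow the bootstrap scheme of Guo and Strauss \cite{GS} (see also \cite{BGS,GHS}). One selects the most unstable eigenvalue, proves a matching bound for the linear semigroup, and controls a higher norm of the solution so that the Duhamel term is superlinear. In \cite{BD} this calls for local well-posedness in the critical space, Littlewood--Paley commutator estimates, a smoothing bound for the semigroup, and additional regularity of the steady state and the eigenfunction.

In this paper we prove both instability theorems of \cite{BD} without any of these ingredients. To state the results, let $\bT^2=\bR^2/2\pi\mathbb{Z}^2$, $\Lambda=(-\Delta)^{1/2}$, $\nabla^\perp=(\partial_2,-\partial_1)$, and $R^\perp=(R_2,-R_1)=\nabla^\perp\Lambda^{-1}$, with $R^\perp1=0$. Fix $0<\gamma<1$, and let $\cD$ be a Fourier multiplier whose symbol $m$ is real and even and satisfies
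\begin{equation}\label{eq-symbol}
C_0^{-1}|k|^\gamma\le m(k)\le C_0|k|,\qquad k\in\mathbb{Z}^2,
\end{equation}
for some $C_0>0$. The principal example is $\cD=\Lambda^\gamma$. Let $\Theta_0\in H^{2-\gamma}(\bT^2)$ be a real-valued steady solution of
\begin{equation}\label{eq-sqg}
\partial_t\theta+R^\perp\theta\cdot\nabla\theta+\cD\theta=f,
\end{equation}
and put $U=R^\perp\Theta_0$. The perturbation $\tth=\theta-\Theta_0$ obeys
\begin{equation}\label{eq-pert}
\partial_t\tth=L\tth+N(\tth),
\end{equation}
where, since $U$ and $R^\perp v$ are divergence free,
\begin{equation}\label{eq-LN}
Lv=-\divop(Uv+\Theta_0R^\perp v)-\cD v,\qquad N(v)=-\divop(vR^\perp v).
\end{equation}
Solutions of \eqref{eq-pert} are real-valued and are understood in the sense of distributions. We call $\mu\in\mathbb{C}$ an \emph{eigenvalue} of $L$ if $L\varphi=\mu\varphi$ in the sense of distributions for some nonzero complex-valued $\varphi\in L^2$. This includes the eigenvalues of $L$ on any domain contained in $L^2$. The notion of stability is that of \cite{BD}.

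\begin{definition}[Lyapunov stability]\label{def-stab}
Given Banach spaces $X$ and $Z$, the steady state $\Theta_0$ is \emph{$(X,Z)$-nonlinearly stable} if to each $\varepsilon_0>0$ there corresponds $\varepsilon_1>0$ with the following property: every $\tth_0\in X$ with $\|\tth_0\|_Z<\varepsilon_1$ is the initial value of some solution $\tth\in C([0,\infty);X)$ of \eqref{eq-pert} with $\sup_{t>0}\|\tth(t)\|_Z<\varepsilon_0$. Otherwise $\Theta_0$ is \emph{$(X,Z)$-nonlinearly unstable}.
\end{definition}

\begin{theorem}\label{thm1}
Let $0<\gamma<1$, let $\cD$ satisfy \eqref{eq-symbol}, and let $\Theta_0\in H^{2-\gamma}(\bT^2)$ be a steady solution of \eqref{eq-sqg}. Assume that $L$ has an eigenvalue $\mu$ with $\iRe\mu>0$. Then there are $\delta_0>0$ and a real trigonometric polynomial $\phi$ of mean zero such that, for every $\varepsilon>0$, every solution $\tth\in C([0,\infty);H^{2-\gamma})$ of \eqref{eq-pert} with $\tth(0)=\varepsilon\phi$ satisfies
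\[
\sup_{t>0}\|\tth(t)\|_{L^2}\ge\delta_0 .
\]
In particular, $\Theta_0$ is both $(H^{2-\gamma},H^{2-\gamma})$- and $(H^{2-\gamma},L^2)$-nonlinearly unstable.
\end{theorem}

For $\cD=\Lambda^\gamma$ and $f\in H^3$, the $(H^{2-\gamma},H^{2-\gamma})$ assertion is the main theorem of Bulut and Dong \cite[Theorem 1.2]{BD}. The $L^2$ assertion is stronger and, to our knowledge, new. The proof also bounds the time of escape and applies to global weak solutions (Remarks \ref{rem-time} and \ref{rem-weak}).

The logarithmically supercritical equation is a special case.

\begin{theorem}\label{thm2}
Let $a>0$, $\kappa\ge e$, and $1<\tau<2$, and let $\cD$ have the symbol $|k|/\log^a(\kappa+|k|)$. If $\Theta_0\in H^\tau(\bT^2)$ is a steady solution of \eqref{eq-sqg} and $L$ has an eigenvalue with positive real part, then $\Theta_0$ is $(H^\tau,L^2)$-nonlinearly unstable.
\end{theorem}

This contains \cite[Theorem 1.4]{BD}, where $a<1/2$, $\tau<5/3$, and $f\in H^3$. The proof given there depends on the global well-posedness result \cite[Theorem 1.3]{BD}, which we neither use nor reprove.

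The idea is as follows. Suppose that a solution starting near the unstable mode stays small for all $t>0$. Continue it to $t<0$ by the linear mode, and multiply by $e^{-\eta t}$ with $0<\eta<\iRe\mu$. The result $w$ is square integrable on the whole time axis, and $(\partial_t+\eta-L)w$ is small compared with $w$, although only in $H^{-3}$. If no eigenvalue has real part $\eta$, the Fourier transform in time shows that this is impossible unless $w$ is concentrated at high spatial frequencies. The energy estimate excludes such concentration. Thus the number of derivatives lost in the nonlinearity plays no role.

The individual devices are classical. Exponential weights are those of the Lyapunov--Perron method. Resolvent bounds on a vertical line were combined with Plancherel's theorem by Lax \cite{Lax} and Agmon and Nirenberg \cite{AN}, and, for the linear estimates in an instability proof, by Rousset and Tzvetkov \cite{RT}. Lemma \ref{lem-garding} is a regularization argument in the manner of Friedrichs, Lemma \ref{lem-finite} adapts F.~Riesz's argument for compact operators, and Lemma \ref{lem-resolvent} is proved like Ehrling's lemma. In relying on the energy inequality alone for the nonlinear flow, we are closest in spirit to \cite{Sa}.

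We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\bT^2)$, and set $\|v\|_{H^s}=\|(1-\Delta)^{s/2}v\|$ and $V=H^{\gamma/2}(\bT^2)$. By Rellich's theorem, $V$ embeds compactly in $L^2$. Section \ref{sec-linear} contains three lemmas on $L$. Theorem \ref{thm1} is proved in Section \ref{sec-proof} and Theorem \ref{thm2} in Section \ref{sec-log}.

\section{Energy and resolvent estimates for linearized SQG}\label{sec-linear}

We start with the mapping properties of $L$ and $N$. The Sobolev embeddings give
\begin{equation}\label{eq-sobolev}
\Theta_0,\,U\in L^\infty,\qquad \nabla\Theta_0,\,\nabla U\in L^{2/\gamma},\qquad V\subset L^{4/(2-\gamma)}.
\end{equation}
Hence $L$ is bounded from $L^2$ to $H^{-1}$. It is also bounded from $H^1$ to $L^2$, because $2/\gamma>2$ and $H^1\subset L^p$ for all $p<\infty$. Since $H^{2-\gamma}\subset H^1\cap L^\infty$, the map $N$ is continuous from $H^{2-\gamma}$ to $L^2$. For real $v\in H^{2-\gamma}$ we have
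\begin{equation}\label{eq-N}
\langle N(v),v\rangle=0,\qquad \|N(v)\|_{H^{-3}}\le C\|vR^\perp v\|_{L^1}\le C\|v\|^2,
\end{equation}
where we used $\divop R^\perp v=0$ and $L^1\subset H^{-2}$. Nothing else about $N$ will be needed.

The first lemma is G\aa rding's inequality. We regularize in its proof so that it applies to eigenfunctions which are only known to lie in $L^2$.

\begin{lemma}\label{lem-garding}
There are $c,K>0$ such that, whenever $v\in L^2$ and $Lv\in L^2$, we have $v\in V$ and
\[
\iRe\langle Lv,v\rangle+c\|v\|_V^2\le K\|v\|^2 .
\]
\end{lemma}

\begin{proof}
Since $L$ commutes with complex conjugation, we may assume that $v$ is real. For $h>0$ let
\[
\psi=(1-h^2\Delta)^{-1}v\in H^2,\qquad v_h=(1-h^2\Delta)^{-1/2}v\in H^1 .
\]
We substitute $v=\psi-h^2\Delta\psi$ and $R^\perp v=R^\perp\psi+h^2\nabla^\perp\Lambda\psi$ in \eqref{eq-LN} and integrate by parts. This gives
\begin{align*}
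&\langle Lv,\psi\rangle+\|\cD^{1/2}v_h\|^2=\int(Uv+\Theta_0R^\perp v)\cdot\nabla\psi\,dx\\
&\qquad=\int\Big(h^2\sum_{i,j}\partial_iU_j\,\partial_i\psi\,\partial_j\psi-\psi\,R^\perp\psi\cdot\nabla\Theta_0-h^2\Lambda\psi\,\nabla^\perp\Theta_0\cdot\nabla\psi\Big)\,dx .
\end{align*}
The terms $U\cdot\nabla(\psi^2)$ and $U\cdot\nabla|\nabla\psi|^2$ have dropped out because $\divop U=0$.

The last line is a sum of eight integrals $\pm\int Gpq\,dx$. In each, $G\in L^{2/\gamma}$ is an entry of $\nabla U$ or $\nabla\Theta_0$, and $p,q$ are among $\psi$, $R_j\psi$, $h\partial_j\psi$, $h\Lambda\psi$. These functions are obtained from $v_h$ by Fourier multipliers of modulus at most one. Given $\rho>0$, write $G=G_1+G_2$ with $\|G_1\|_{L^{2/\gamma}}\le\rho$ and $G_2\in L^\infty$. H\"older's inequality and \eqref{eq-sobolev} yield
\[
\Big|\int Gpq\,dx\Big|\le C\rho\|v_h\|_V^2+\|G_2\|_{L^\infty}\|v_h\|^2 .
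\]
By \eqref{eq-symbol}, $\|\cD^{1/2}v_h\|^2\ge2c\|v_h\|_V^2-\|v_h\|^2$ for some $c>0$. Taking $8C\rho=c$, we obtain
\[
\langle Lv,\psi\rangle+c\|v_h\|_V^2\le K\|v_h\|^2
\]
with $K$ independent of $v$ and $h$. As $h\downarrow0$, both $\psi$ and $v_h$ tend to $v$ in $L^2$, and $\|v_h\|_V$ increases to $\|v\|_V$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem-finite}
Only finitely many eigenvalues of $L$ have nonnegative real part.
\end{lemma}

\begin{proof}
Suppose that $\mu_1,\mu_2,\dots$ are distinct eigenvalues with $\iRe\mu_n\ge0$. Corresponding eigenfunctions are linearly independent, and the Gram--Schmidt process turns them into an orthonormal sequence $(e_n)$ in $L^2$ with $Le_n-\mu_ne_n\in\operatorname{span}(e_1,\dots,e_{n-1})$. Thus $\langle Le_n,e_n\rangle=\mu_n$, and Lemma \ref{lem-garding} gives $c\|e_n\|_V^2\le K$. This contradicts the compactness of $V\subset L^2$.
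\end{proof}

\begin{lemma}\label{lem-resolvent}
Suppose that no eigenvalue of $L$ has real part $\eta$. For each $\rho>0$ there is $C_\rho>0$ such that
\[
\|v\|\le\rho\|v\|_V+C_\rho\|(z-L)v\|_{H^{-3}}\qquad\text{whenever }v\in V\text{ and }\iRe z=\eta .
\]
\end{lemma}

\begin{proof}
If this fails for some $\rho$, there are $v_n\in V$ and $z_n$ with
\[
\iRe z_n=\eta,\qquad\|v_n\|=1,\qquad\|v_n\|_V\le1/\rho,\qquad\|(z_n-L)v_n\|_{H^{-3}}\to0 .
\]
Along a subsequence, $v_n\to v$ in $L^2$ with $\|v\|=1$, and therefore $z_nv_n\to Lv$ in $H^{-3}$. Since $\|v_n\|_{H^{-3}}\to\|v\|_{H^{-3}}>0$, the sequence $(z_n)$ is bounded. Any limit point $z$ satisfies $Lv=zv$ and $\iRe z=\eta$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm1}: nonlinear instability for forced supercritical SQG}\label{sec-proof}

By Lemma \ref{lem-finite} we can fix $\eta\in(0,\iRe\mu)$ which is not the real part of an eigenvalue. Put $\beta=\iRe\mu-\eta>0$. Let $\varphi$ be an eigenfunction for $\mu$. It lies in $V$ by Lemma \ref{lem-garding}, and it has mean zero because $L\varphi$ does. After multiplying $\varphi$ by a complex constant, we may assume that
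\begin{equation}\label{eq-normal}
\int_{-\infty}^0\big\|\iRe\big(e^{(\mu-\eta)t}\varphi\big)\big\|^2\,dt>1 .
\end{equation}
Let $\varphi_n$ be the sum of the Fourier modes of $\varphi$ with $|k|\le n$. Since $\varphi_n\to\varphi$ in $L^2$, we have
\[
r_n:=\|(\mu-L)\varphi_n\|_{H^{-3}}\to0,
\]
and there is $n_0$ such that \eqref{eq-normal} holds with $\varphi_n$ in place of $\varphi$ for all $n\ge n_0$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $n\ge n_0$ and $\varepsilon>0$. Let $\tth\in C([0,\infty);H^{2-\gamma})$ solve \eqref{eq-pert} with $\tth(0)=\varepsilon\iRe\varphi_n$, and set $\delta=\sup_{t>0}\|\tth(t)\|$. We seek a lower bound for $\delta$, so we may assume that it is finite. All constants below are independent of $n$, $\varepsilon$, and $\tth$.

The right-hand side of \eqref{eq-pert} is continuous in $L^2$, so $\tth\in C^1([0,\infty);L^2)$. Define
\[
w(t)=\begin{cases}\iRe\big(e^{(\mu-\eta)t}\varphi_n\big),&t\le0,\\[2pt] \varepsilon^{-1}e^{-\eta t}\,\tth(t),&t\ge0,\end{cases}
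\qquad\qquad W=\|w\|_{L^2(\bR;L^2)} .
\]
The two formulas agree at $t=0$. Moreover $1\le W<\infty$, by the choice of $n_0$ and because $\beta,\eta>0$.

We first estimate $w$ in $V$. For $t>0$, \eqref{eq-N} and Lemma \ref{lem-garding} give
\[
\frac12\frac{d}{dt}\|w\|^2=\langle Lw,w\rangle-\eta\|w\|^2\le K\|w\|^2-c\|w\|_V^2,
\]
and hence
\begin{equation}\label{eq-energy}
c\int_0^\infty\|w\|_V^2\,dt\le\tfrac12\|\varphi\|^2+KW^2 .
\end{equation}
For $t\le0$ we have $\|w(t)\|_V\le e^{\beta t}\|\varphi\|_V$. As $W\ge1$, it follows that there is a constant $M$ with
\begin{equation}\label{eq-V}
\|w\|_{L^2(\bR;V)}\le MW .
\end{equation}

Next, since $w$ has no jump at $t=0$, it satisfies $(\partial_t+\eta-L)w=F$ in the sense of distributions on $\bR\times\bT^2$, where
\[
F(t)=\begin{cases}\iRe\big(e^{(\mu-\eta)t}(\mu-L)\varphi_n\big),&t<0,\\[2pt] \varepsilon^{-1}e^{-\eta t}N(\tth(t)),&t>0.\end{cases}
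\]
The norm $\|F(t)\|_{H^{-3}}$ is at most $r_ne^{\beta t}$ for $t<0$. By \eqref{eq-N}, it is at most $C\delta\|w(t)\|$ for $t>0$. Using $W\ge1$ again, we get
\begin{equation}\label{eq-F}
\|F\|_{L^2(\bR;H^{-3})}\le C_1(r_n+\delta)W .
\end{equation}

Now take the Fourier transform in $t$. For almost every $\sigma\in\bR$ we have $\widehat w(\sigma)\in V$ and
\[
(\eta+i\sigma-L)\widehat w(\sigma)=\widehat F(\sigma).
\]
Apply Lemma \ref{lem-resolvent} with $\rho=1/(2M)$ to $\widehat w(\sigma)$, and take the $L^2$ norm in $\sigma$. Plancherel's theorem, \eqref{eq-V}, and \eqref{eq-F} give
\[
W\le\rho\|w\|_{L^2(\bR;V)}+C_\rho\|F\|_{L^2(\bR;H^{-3})}\le\tfrac12W+C_\rho C_1(r_n+\delta)W .
\]
Dividing by $W$, we find that $r_n+\delta\ge2\delta_0$, where $\delta_0=1/(4C_\rho C_1)$. Fix $n\ge n_0$ with $r_n\le\delta_0$ and put $\phi=\iRe\varphi_n$. Then $\delta\ge\delta_0$, which is the first assertion.

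Finally, let $Z$ be $H^{2-\gamma}$ or $L^2$. Then $\|\cdot\|\le\|\cdot\|_Z$, while $\|\varepsilon\phi\|_Z\to0$ as $\varepsilon\to0$. Thus the condition in Definition \ref{def-stab} fails for $X=H^{2-\gamma}$ and $\varepsilon_0=\delta_0$.
\end{proof}

The two remarks which follow are not needed for the theorems.

\begin{remark}[Time of escape]\label{rem-time}
Let $0<\varepsilon<1$ and $T=\eta^{-1}\log(1/\varepsilon)$. Suppose only that $\tth$ is a solution on $[0,T+1]$, and let $\delta$ be the maximum of $\|\tth\|$ on this interval. Replace $w$ by $\chi w$, where $\chi(t)$ equals $1$ for $t\le T$, equals $0$ for $t\ge T+1$, and is affine in between. Then \eqref{eq-energy} persists because $\chi\chi'\le0$. The source $F$ becomes $\chi F+\chi'w$, and the new term has norm at most $\varepsilon^{-1}e^{-\eta T}\delta=\delta$ in $L^2(\bR;H^{-3})$. So \eqref{eq-F} holds with $C_1+1$ in place of $C_1$. With the corresponding choice of $\delta_0$ and $\phi$, the norm $\|\tth\|$ reaches $\delta_0$ by time $T+1$.
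\end{remark}

\begin{remark}[Weak solutions]\label{rem-weak}
The instability does not depend on a possible breakdown of strong solutions. Let $\tth$ be a global solution of \eqref{eq-pert} which is weakly continuous in $L^2$ and satisfies
\begin{equation}\label{eq-weak}
\tfrac12\|\tth(t)\|^2+c\int_0^t\|\tth\|_V^2\,ds\le\tfrac12\|\tth(0)\|^2+K\int_0^t\|\tth\|^2\,ds\qquad\text{for a.e. }t>0.
\end{equation}
Such solutions exist for all $L^2$ data by the Galerkin method, as in \cite{Re}. Indeed, the approximations satisfy \eqref{eq-weak} by \eqref{eq-N} and Lemma \ref{lem-garding}, and a subsequence converges in $L^2_{\mathrm{loc}}([0,\infty);L^2)$ by the Aubin--Lions lemma. Multiplying \eqref{eq-weak} by $2\eta\varepsilon^{-2}e^{-2\eta t}$ and integrating over $t>0$ gives \eqref{eq-energy}, and the rest of the proof is unchanged. Hence every such solution with data $\varepsilon\phi$ has $\sup_{t>0}\|\tth(t)\|\ge\delta_0$.
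\end{remark}

\section{Proof of Theorem \ref{thm2}: nonlinear instability for forced log-supercritical SQG}\label{sec-log}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $\gamma=2-\tau\in(0,1)$, so that $H^\tau=H^{2-\gamma}$. For $k\in\mathbb{Z}^2\setminus\{0\}$ we have $1\le\log^a(\kappa+|k|)\le C|k|^{1-\gamma}$. The symbol $|k|/\log^a(\kappa+|k|)$ therefore satisfies \eqref{eq-symbol}, and Theorem \ref{thm1} applies.
\end{proof}

\end{document}
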